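\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\title{Differential equations and lower bounds for Galois orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{abstract}
We prove polynomial lower bounds for the Galois orbits of almost all zeros of polynomials that solve an algebraic differential equation without movable multiple zeros. For a class of linear equations of any order we obtain the optimal exponent. Under the generalized Riemann hypothesis we treat all linear equations.
\end{abstract}

\maketitle

\section{Introduction}

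Schmidt \cite{Schmidt} calls a lower bound for the degrees of the zeros of a sequence of polynomials a Galois bound if it is a power of the degree of the polynomials. By counting rational points he proves such bounds for $X^n-1$ and for the division polynomials of an elliptic curve. The group law is essential in his proofs. In this article we show that, for almost all zeros, a differential equation can take its place.

For $y=X^n-1$ the equation is
\begin{align*}
Xy''=(n-1)y'.
\end{align*}
An example with no group behind it is given by the Yablonskii--Vorob'ev polynomials
\begin{align*}
Q_0=1,\qquad Q_1=X,\qquad Q_{k+1}Q_{k-1}=XQ_k^2-4(Q_kQ_k''-Q_k'^2),
\end{align*}
which describe the rational solutions of the second Painlev\'e equation. They are expected to be irreducible apart from a factor $X$, and Roffelsen \cite{Roffelsen} proved that their non-zero roots are irrational. We show that almost all zeros of $Q_k$ have degree at least $k^{1/2-\epsilon}$ (Corollary \ref{painleve}).\\

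The counting approach has been taken much further since \cite{Schmidt}. Bounds that are polynomial in the degree and in the logarithmic height are known for leaves of foliations \cite{Binyamini} and for restricted Pfaffian sets \cite{BNZ}. They lead to Galois bounds for special points \cite{BSY}. For arithmetic dynamics we refer to \cite{BJS} and \cite{HaS}. In all of these applications the points come with a group, a Shimura variety or a dynamical system. There are also irreducibility theorems for particular hypergeometric families, such as \cite{FL} and \cite{FT}. These are stronger than our results where they apply, but they use the prime factorization of the coefficients. We use only the differential equation and a bound for the height.\\

We fix a number field $K$ of degree $\kappa$ and write $h$ for the absolute logarithmic Weil height. The height of a polynomial or of a differential operator is the projective height of its coefficients. Throughout, $P\in K[X]$ has degree $n\geq1$, and $\overline h(P)$ is the mean height of its $n$ zeros. For $d,t\geq 1$ we count the set
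\begin{align*}
Z(P,d,t)=\{\alpha\in\overline K;\ P(\alpha)=0,\ [K(\alpha):K]\leq d,\ h(\alpha)\leq t\}.
\end{align*}

We write differential equations in terms of $w=P'/P$. So let $A\in K[X,W_0,\dots,W_r]$ be non-zero of total degree at most $e$, and suppose that
\begin{align}\label{ode}
A(X,w,w',\dots,w^{(r)})=0.
\end{align}
Give $X$ the weight $0$ and $W_i$ the weight $i+1$, and let $A^*$ be the part of $A$ of highest weight. The \emph{indicial polynomial} is
\begin{align*}
I(X,m)=A^*(X,m,-m,2m,\dots,(-1)^rr!\,m).
\end{align*}
If $P$ has a zero of order $m$ at $\alpha$, then $I(\alpha,m)=0$. This is the first step of the Kovalevskaya--Painlev\'e test. We say that (\ref{ode}) has \emph{no movable multiple zeros} if $I(X,m)\neq0$ in $K[X]$ for every integer $m\geq2$. We put
\begin{align*}
B=h(A)+\overline h(P)+\log 2n.
\end{align*}

\begin{thm}\label{main}
If $P$ satisfies an equation (\ref{ode}) with no movable multiple zeros, then
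\begin{align*}
|Z(P,d,t)|\leq c(\kappa,r,e)\,d^2n^{1/2}(t+B).
\end{align*}
\end{thm}

More can be said about linear equations $LP=0$, where
\begin{align*}
L=a_r\partial^r+\dots+a_0,\qquad \partial=d/dX,\quad a_i\in K[X],\quad \deg a_i\leq e,\quad a_r\neq0 .
\end{align*}
In order two the count does not involve $n$ at all.

\begin{thm}\label{two}
If $LP=0$ and $r=2$, then
\begin{align*}
|Z(P,d,t)|\leq c(\kappa,e)\,d^2(t+h(L)+\log 2d).
\end{align*}
\end{thm}

For any $r$ we can write $LX^s=\sum_j\chi_j(s)X^{s+j}$ with $\chi_j\in K[s]$. We say that $L$ has \emph{a single exponent} if the first or the last non-zero $\chi_j$ has exactly one root, not counting multiplicity. That is, all exponents of $L$ at $0$ coincide, or all exponents at $\infty$ do.

\begin{thm}\label{single}
If $LP=0$ and $L$ has a single exponent, then
\begin{align*}
|Z(P,d,t)|\leq c(\kappa,r,e)\big(d(t+h(L))+n^{1/2}\big).
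\end{align*}
\end{thm}

Finally we allow movable zeros of bounded order. This includes every linear equation, since for these $I=a_r(X)\,m(m-1)\cdots(m-r+1)$.

\begin{thm}\label{grh}
Assume the Riemann hypothesis for Dedekind zeta functions (GRH). If $P$ satisfies (\ref{ode}) and $I(X,m)\neq0$ for all integers $m>m_0$, then
\begin{align*}
|Z(P,d,t)|\leq c(K,r,e,m_0)\,d^3n^{1/2}(t+B)(\log 2n)^2.
\end{align*}
\end{thm}

Yap \cite{Yap} refers to a recent proof of GRH by Alp\"oge and Claude. We have not seen that proof and keep GRH as a hypothesis. The other three theorems are unconditional, and all constants are effective.

When the heights are $n^{o(1)}$, the four theorems show that all but $o(n)$ distinct zeros have degree at least $n^{\delta-\epsilon}$, where $\delta=\frac14,\frac12,1,\frac16$ respectively. The exponent $1$ is optimal, and we do not expect the others to be. Unlike the bounds for torsion points, ours say nothing about an individual zero. In this generality that cannot be helped. For instance $(X+1)^n-(nX)^n$ solves a linear equation of order two and height $O(\log n)$, and for every $n\geq 2$ it has the new rational zero $1/(n-1)$. We do not improve the known bounds for torsion points.\\

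Theorems \ref{main} and \ref{two} rest on the product formula for the logarithmic energy, as used by Favre and Rivera-Letelier \cite{FRL} and by Baker and Rumely \cite{BR}. We combine it with a box principle at one place, an idea of Masser that was taken up in \cite{HiS} and \cite{Baker}. Those arguments need points of small canonical height. Here there is no canonical height. We use weights of total mass zero instead, and the differential equation keeps the zeros apart at all places. For some families a qualitative form of this separation can be read off from explicit discriminants, found by Stieltjes and Hilbert and, in the Painlev\'e case, by Roberts \cite{Roberts}. Theorem \ref{single} generalizes the classical ramification arguments of Schur and Holt, and its local count is in the manner of Lenstra \cite{Lenstra}. For Theorem \ref{grh} we combine Weinberger's way of counting irreducible factors \cite{Weinberger} with Gallagher's larger sieve \cite{Gallagher}.

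In section \ref{separated} we prove Theorems \ref{main} and \ref{two}, and in section \ref{primes} Theorems \ref{single} and \ref{grh}. The Galois bounds are deduced in section \ref{special}.

\section{Separated zeros}\label{separated}

We work in a finite Galois extension $F$ of $K$ that contains all the algebraic numbers in question. Each place $v$ of $F$ extends a standard absolute value of $\Q$ and has weight $n_v=[F_v:\Q_v]/[F:\Q]$. So $h(\alpha)=\sum_vn_v\log^+|\alpha|_v$. We write $|A|_v$ for the largest absolute value of a coefficient of $A$. At a place above $p$ we normalize $\ord p=1$. The letter $c$ denotes positive constants that depend only on the parameters allowed in the theorem being proved.

For a finite set $S\subset F$ and $\alpha\in S$ we put
\begin{align*}
\rho_v(\alpha)=\min\big(\{1\}\cup\{|\alpha-\beta|_v;\ \beta\in S,\ \beta\neq\alpha\}\big),\qquad
\Lambda(\alpha)=-\sum_vn_v\log\rho_v(\alpha).
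\end{align*}

\begin{prop}\label{energy}
Let $S$ be a finite union of Galois orbits over $K$, each with at most $d$ elements. If $\Lambda(\alpha)\leq\Lambda$ for all $\alpha\in S$, then
\begin{align*}
|S|\leq10^7\kappa d^2(\Lambda+1).
\end{align*}
\end{prop}

\begin{proof}
Let $M=|S|$. We may assume $M\geq800d$. Then $k=[M/(400d)]$ satisfies $k\geq2$ and $k\geq M/(800d)$.

Fix an embedding $F\subset\C$ and let $v_0$ be its place. Among the closed discs that contain at least $k$ points of $S$, choose one of least radius $R>0$, with centre $z_0$. A square of side $R$ lies in a smaller disc and so contains fewer than $k$ points of $S$. Hence at most $196k$ points of $S$ satisfy $|\alpha-z_0|<7R$. Choose $k$ points of $S$ in the disc and let $S_1$ be the union of their orbits. Then $\theta=|S_1|/M\leq1/400$. We put
\begin{align*}
u_\alpha=1-\theta\quad(\alpha\in S_1),\qquad u_\alpha=-\theta\quad(\alpha\in S\setminus S_1),\qquad
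E_v=-\sum_{\alpha\neq\beta}u_\alpha u_\beta\log|\alpha-\beta|_v .
\end{align*}
The weights $u_\alpha$ are Galois invariant and have sum zero. The product formula gives $\sum_vn_vE_v=0$.

First let $v$ be finite and put $s_{\alpha\beta}=\max(|\alpha-\beta|_v,\rho_v(\alpha),\rho_v(\beta))$. This equals $|\alpha-\beta|_v$ if $\alpha\neq\beta$. As the weights have sum zero,
\begin{align*}
E_v-\sum_\alpha u_\alpha^2\log\rho_v(\alpha)=-\sum_{\alpha,\beta}u_\alpha u_\beta\log s_{\alpha\beta}
=\int_0^\infty\Big(\sum_{s_{\alpha\beta}\leq s}u_\alpha u_\beta\Big)\frac{ds}s .
\end{align*}
The condition $s_{\alpha\beta}\leq s$ is an equivalence relation on the points with $\rho_v(\alpha)\leq s$. So the integrand is a sum of squares and the left side is non-negative.

Now let $v$ be archimedean. Let $\mu_\alpha$ be the uniform probability measure on the circle of radius $\rho_v(\alpha)/2$ about $\alpha$, and put $\mu=\sum u_\alpha\mu_\alpha$. The circles bound disjoint open discs. So the logarithmic energy of $\mu$ is
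\begin{align*}
J_v=E_v-\sum_\alpha u_\alpha^2\log(\rho_v(\alpha)/2).
\end{align*}
Since $\mu$ has total mass zero, its potential $g$ satisfies $J_v=\frac1{2\pi}\int|\nabla g|^2\geq0$. Moreover $\int\varphi\,d\mu=\frac1{2\pi}\int\nabla\varphi\cdot\nabla g$ for every Lipschitz function $\varphi$ with compact support.

At $v_0$ let $\varphi$ be $1$ for $|z-z_0|\leq2R$, $0$ for $|z-z_0|\geq3R$, and linear in $\log|z-z_0|$ in between. Then $\frac1{2\pi}\int|\nabla\varphi|^2=1/\log(3/2)$. The $k$ chosen points have $\rho_{v_0}\leq2R$, so $\varphi=1$ on their circles. A point at distance $s\geq7R$ from $z_0$ has $\rho_{v_0}\leq s+R$, so $\varphi=0$ on its circle. Therefore
\begin{align*}
\int\varphi\,d\mu\geq k-196\theta k\geq k/2,
\end{align*}
and the Cauchy--Schwarz inequality gives $J_{v_0}\geq k^2/10$. By Galois invariance $J_v=J_{v_0}$ for all $v$ above the same place of $K$. These $v$ have total weight at least $1/\kappa$. Summing over all places and using $u_\alpha^2\leq1$ we find
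\begin{align*}
0\geq\frac{k^2}{10\kappa}-M(\Lambda+\log2).
\end{align*}
The proposition follows because $k\geq M/(800d)$.
\end{proof}

The next lemma says that a cluster of $m$ zeros cannot be well isolated from the other zeros unless $I(\alpha,m)$ is small. Suppose that $P$ satisfies (\ref{ode}). Put $C_v=1$ for finite $v$ and $C_v=cn^e$ for archimedean $v$, with $c=c(r,e)$ large. Then
\begin{align}\label{trivial}
|I(\alpha,m)|_v\leq C_v|A|_v\max(1,|\alpha|_v)^e\qquad(1\leq m\leq n).
\end{align}

\begin{lemma}\label{annulus}
Let $0<a<b\leq1$ be absolute values of elements of $F$ at $v$. Suppose that, with multiplicity, $m\geq 1$ zeros $\beta$ of $P$ satisfy $|\beta-\alpha|_v\leq a$ and that all the others satisfy $|\beta-\alpha|_v\geq b$. Then
\begin{align*}
|I(\alpha,m)|_v\leq(a/b)^{1/2}\,C_v|A|_v\max(1,|\alpha|_v)^e .
\end{align*}
\end{lemma}

\begin{proof}
Put $\eta=(a/b)^{1/2}$ and choose $z\in\overline{F_v}$ with $|z|_v=(ab)^{1/2}\leq\eta$. If $v$ is archimedean we may assume $\eta\leq1/2$, by (\ref{trivial}) and after doubling $c$. We have
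\begin{align*}
z^{i+1}w^{(i)}(\alpha+z)=(-1)^ii!\sum_\beta\Big(\frac z{z-(\beta-\alpha)}\Big)^{i+1}.
\end{align*}
The $m$ inner zeros have $|\beta-\alpha|_v\leq\eta|z|_v$, and the outer ones have $|z|_v\leq\eta|\beta-\alpha|_v$. So the right side differs from $(-1)^ii!\,m$ by at most $\eta$ if $v$ is finite, and by at most $cn\eta$ otherwise.

Let $\nu$ be the weight of $A^*$. We evaluate (\ref{ode}) at $\alpha+z$ and multiply by $z^\nu$. A monomial of weight $\nu'$ becomes $z^{\nu-\nu'}$ times the same monomial in $\alpha+z$ and the numbers $z^{i+1}w^{(i)}(\alpha+z)$. Now replace these numbers by $(-1)^ii!\,m$, and the remaining occurrences of $z$ by $0$. The sum of the terms changes from $0$ to $I(\alpha,m)$. By the estimates above the change is at most $\eta C_v|A|_v\max(1,|\alpha|_v)^e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y=\lceil n^{1/2}\rceil$. From $Z(P,d,t)$ we remove the zeros of multiplicity greater than $Y$, and the $\alpha$ with $I(\alpha,m)=0$ for some $2\leq m\leq Y$. This removes at most $n/Y+eY$ points. The remaining set $S$ is Galois stable and consists of simple zeros.

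Fix $\alpha\in S$. For a place $v$ we order the $n$ numbers $\min(1,|\beta-\alpha|_v)$, where $\beta$ runs over the zeros of $P$, as
\begin{align*}
0=s_1<s_2\leq\dots\leq s_n,
\end{align*}
and we put $s_{n+1}=1$. Then $\rho_v(\alpha)\geq s_2$. For $2\leq m\leq Y$ we have
\begin{align*}
\log\frac{s_{m+1}}{s_m}\leq2\log\frac{C_v|A|_v\max(1,|\alpha|_v)^e}{|I(\alpha,m)|_v}.
\end{align*}
This is Lemma \ref{annulus} if $s_m<s_{m+1}$, and (\ref{trivial}) otherwise. By the product formula the weighted sum of the right side over all $v$ is $2(h(A)+eh(\alpha)+\log(cn^e))\leq c(t+B)$. Further
\begin{align*}
-\log s_{Y+1}\leq-\frac1Y\sum_{j=2}^{Y+1}\log s_j\leq\frac1Y\sum_{\beta\neq\alpha}\log^+\frac1{|\alpha-\beta|_v}.
\end{align*}
Here the weighted sum of the right side is
\begin{align*}
\frac1Y\sum_{\beta\neq\alpha}h(\alpha-\beta)\leq\frac nY(t+\overline h(P)+\log2).
\end{align*}
Since $-\log s_2=\sum_{m=2}^Y\log(s_{m+1}/s_m)-\log s_{Y+1}$, we obtain
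\begin{align*}
\Lambda(\alpha)\leq c(Y+n/Y)(t+B).
\end{align*}
The theorem now follows from Proposition \ref{energy}.
\end{proof}

For a linear equation of order two we can separate the zeros directly.

\begin{proof}[Proof of Theorem \ref{two}]
Let $S$ be $Z(P,d,t)$ without the zeros of $a_2$, and let $\alpha\in S$. Put $M_v=|L|_v\max(1,|\alpha|_v)^e$ for finite $v$, and $2^{e+1}$ times this for archimedean $v$. Then $M_v$ bounds all Taylor coefficients of $a_0,a_1,a_2$ at $\alpha$. The numbers $R_v=|a_2(\alpha)|_v/M_v\leq1$ satisfy
\begin{align*}
-\sum_vn_v\log R_v=h(L)+eh(\alpha)+(e+1)\log2 .
\end{align*}

Let $v$ be archimedean. On the disc $|X-\alpha|\leq R_v/10$ we have $|a_i/a_2|\leq2/R_v$. If $U$ is the maximum of $|P'|$ on this disc, then $|P|\leq U/10$ and hence $|P''|\leq3U/R_v$ there. So $|P'-P'(\alpha)|\leq3U/10$ and $|P'(\alpha)|\geq7U/10$. Integrating from $\alpha$ shows that $P$ has no other zero in the disc. Thus $\rho_v(\alpha)\geq R_v/10$.

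Let $v$ lie above $p$ and choose $\tau\in K(\alpha)$ with $|\tau|_v=R_v$. Then $y(z)=P(\alpha+\tau z)$ solves an equation of order two whose coefficients are the polynomials $\tau^{2-i}a_i(\alpha+\tau z)/a_2(\alpha)$. These are $v$-integral, and the leading one is $1$ at $z=0$. As $y(0)=0$, repeated differentiation gives $|y^{(k)}(0)|_v\leq|y'(0)|_v$ for all $k$. Since $\ord k!\leq(k-1)/(p-1)$, every zero $z\neq0$ of $y$ has $\ord z\leq1/(p-1)$. So $\rho_v(\alpha)\geq R_vp^{-1/(p-1)}$. If $z=(\beta-\alpha)/\tau$ with $\beta\in S$, then $z$ has degree at most $\kappa d^2$ over $\Q$. So $\ord z>0$ implies $\ord z\geq1/(\kappa d^2)$, and we even have $\rho_v(\alpha)\geq R_v$ for $p>\kappa d^2+1$. Altogether
\begin{align*}
\Lambda(\alpha)\leq h(L)+et+c+\sum_{p\leq\kappa d^2+1}\frac{\log p}{p-1}\leq c(t+h(L)+\log2d),
\end{align*}
and we apply Proposition \ref{energy}.
\end{proof}

\section{Zeros modulo primes}\label{primes}

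Before reducing a polynomial or an operator at a finite place $v$, we always scale it to have norm $1$. The reduction is denoted by a bar.

Suppose that $LP=0$ and that $L$ has a single exponent. The extreme polynomial $\chi_j$ in the definition vanishes at the order of $P$ at $0$, or at the degree of $P$. So it is $b(s-s_0)^k$ with an integer $s_0$. Its leading coefficient $b$ is one of the coefficients of $L$. The first step in the next proof is a standard degree bound from Honda's theory \cite{Honda}.

\begin{lemma}\label{fewclasses}
If $v$ lies above $p$ and $|b|_v=|L|_v$, then $\overline P$ has at most $(e+1)p+n/p$ distinct zeros in $\overline\F_p$.
\end{lemma}

\begin{proof}
The ring $\overline\F_p[X]$ is free of rank $p$ over $\overline\F_p[X^p]$, and $\overline L$ is an endomorphism of this module. It kills $\overline P$, so its image has rank at most $p-1$. Polynomials whose degrees are distinct modulo $p$ are independent. Hence the degrees that occur in the image miss a residue class modulo $p$. The polynomials of degree less than $(e+1)p$ are mapped to polynomials of degree less than $(e+1)p+e$, and so into a space of dimension at most $(e+1)p+e-(e+1)$. Thus $\overline LQ=0$ for some $Q\neq0$ of degree less than $(e+1)p$.

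We now expand in Laurent series at the point, $0$ or $\infty$, where $L$ has a single exponent. As $\overline b\neq0$, the leading exponent of any non-zero solution of $\overline L$ is congruent to $s_0$ modulo $p$. So we can remove the terms of $\overline P$ one after the other by subtracting constant multiples of the solutions $X^{pj}Q$. This shows that $\overline P/Q$ has derivative zero, so it is a $p$-th power in $\overline\F_p(X)$. Therefore each zero of $\overline P$ is a zero of $Q$ or has multiplicity at least $p$.
\end{proof}

\begin{lemma}\label{fewinclass}
Suppose that $LP=0$ and that $v$ lies above a prime $p>\max(2r,2\kappa d+1)$. Let $\xi\in\overline\F_p$ be such that $\overline a_r(\xi)\neq0$, where $\overline a_r$ is the coefficient of $\partial^r$ in $\overline L$. Then at most $r-1$ points of $Z(P,d,t)$ are $v$-integral with residue $\xi$.
\end{lemma}

\begin{proof}
Let $\tau$ be the Teichm\"uller lift of $\xi$ and put $\lambda=1/(\kappa d)\geq2/(p-1)$. If $\alpha$ is one of the points in question, then $\tau\in\Q_p(\alpha)$, and this field has ramification index at most $\kappa d$. So $\ord(\alpha-\tau)\geq\lambda$.

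By the differential equation every $P^{(k)}(\tau)$ is a $v$-integral combination of $P(\tau),\dots,P^{(r-1)}(\tau)$. We rescale $P$ so that the least order of these $r$ numbers is $0$, and write $P=\sum c_k(X-\tau)^k$. Then $\ord c_i=0$ for some $i<r$, and $\ord c_k\geq-\ord k!$ for all $k$. For $k\geq r$ we have $\ord k!<(k-r+1)\lambda$. This is clear if $k<p$, and otherwise it follows from $\ord k!\leq k/(p-1)$ and $k-r+1>k/2$. Hence
\begin{align*}
\ord c_k+k\lambda>\ord c_i+i\lambda\qquad(k\geq r).
\end{align*}
By its Newton polygon, $P$ has at most $r-1$ zeros with $\ord(X-\tau)\geq\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Let $S$ be $Z(P,d,t)$ without the zeros of $a_r$. We may assume that $S$ is not empty. Put $T=t+h(L)$, and for $\alpha\in S$ let
\begin{align*}
g_v(\alpha)=\log^+|\alpha|_v+\log\frac{\gamma_v|L|_v\max(1,|\alpha|_v)^e}{|a_r(\alpha)|_v}+\log\frac{|L|_v}{|b|_v},
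\end{align*}
where $\gamma_v=1$ for finite $v$ and $\gamma_v=e+1$ otherwise. The three terms are non-negative and $\sum_vn_vg_v(\alpha)\leq cT$. If $v$ lies above $p$ and $g_v(\alpha)>0$, then $g_v(\alpha)\geq(\log p)/(\kappa d)$.

Let $U=c_1dT+n^{1/2}$ with a large constant $c_1$, and consider the places above the primes $p\in(U,2U]$. Their total weight is the number of these primes, which is at least $U/(3\log2U)$. For a given $\alpha$, those with $g_v(\alpha)>0$ have total weight at most $cdT/\log U$. By averaging we find one place $v$ among them such that $g_v(\alpha)=0$ for at least half of the $\alpha\in S$. Then $|b|_v=|L|_v$. Moreover these $\alpha$ are $v$-integral and reduce to zeros of $\overline P$ at which $\overline a_r$ does not vanish. Lemmas \ref{fewclasses} and \ref{fewinclass} give
\begin{align*}
|S|\leq2(r-1)((e+1)p+n/p)\leq cU,
\end{align*}
which proves the theorem.
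\end{proof}

For the last theorem we need two known estimates. The first is due to Silverman \cite[Theorem 2]{Silverman}. If $[K(\alpha):K]\leq d$, then the discriminants satisfy
\begin{align}\label{disc}
\log|D_{K(\alpha)}|\leq d\log|D_K|+2\kappa d^2h(\alpha)+\kappa d\log d .
\end{align}
The second is the prime ideal theorem under GRH \cite{LO}. For a number field $E$ and $U\geq2$,
\begin{align}\label{pit}
\sum_{N\mathfrak P\leq U}\log N\mathfrak P=U+O\big(U^{1/2}\log U\,(\log|D_E|+[E:\Q]\log U)\big),
\end{align}
with an absolute constant. The prime ideals whose norm is not prime can be absorbed in the error term.

\begin{proof}[Proof of Theorem \ref{grh}]
Put $T=t+B$. We may assume $d^3T\leq n^{1/2}$, as the bound is trivial otherwise. Let $Y=\lceil n^{1/2}\rceil$ and
\begin{align*}
U=c_1d^2Tn^{1/2}(\log2n)^2
\end{align*}
with a large constant $c_1$. The constants $c$ below do not depend on $c_1$. Let $\alpha_1,\dots,\alpha_R$ represent the Galois orbits in $Z=Z(P,d,t)$. Since $|Z|\leq dR$, it is enough to show $R\leq cU$.

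Call a prime $\mathfrak p$ of $K$ bad if $|I(X,m)|_{\mathfrak p}<|A|_{\mathfrak p}$ for some $m_0<m\leq Y$. We apply the product formula to one non-zero coefficient of each $I(X,m)$. This shows that the sum of $\log N\mathfrak p$ over the bad primes is at most $cYB$. Suppose that $\mathfrak p$ is not bad. The function $\overline P'/\overline P$ solves the reduction of (\ref{ode}). So a zero $\xi$ of $\overline P$ of multiplicity $m$ satisfies $\overline I(\xi,m)=0$, where $I$ is scaled together with $A$. Hence at most $eY+n/Y\leq cn^{1/2}$ zeros of $\overline P$ have multiplicity greater than $m_0$. We call these zeros heavy.

By (\ref{disc}) we have $\log|D_{K(\alpha_i)}|\leq cd^2T$. Also $U^{1/2}\geq c_1^{1/2}d^2T\log2n$ and $\log U\leq\log c_1+3\log2n$. So (\ref{pit}) shows that $K(\alpha_i)$ has at least $U/(2\log2U)$ primes $\mathfrak P$ of prime norm in $(U,2U]$. We discard those that are ramified over $\Q$, those that lie above a bad prime, and those at which $\alpha_i$ is not integral. There are at most $c(d^2T+dYB)/\log U$ of them. So for each $i$ we can keep exactly $J=\lceil U/(4\log2U)\rceil$ primes.

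A kept pair $(i,\mathfrak P)$ determines the prime $\mathfrak p$ of $K$ below $\mathfrak P$, a conjugate of $\alpha_i$ in $K_{\mathfrak p}=\Q_p$, and its residue $\xi\in\F_p$. Different pairs above $\mathfrak p$ give different zeros of $P$. So the number $N(\mathfrak p,\xi)$ of pairs that lead to $(\mathfrak p,\xi)$ is at most the multiplicity of $\xi$ in $\overline P$. We have $\sum N(\mathfrak p,\xi)=RJ$, and at most $cJ$ primes $\mathfrak p$ occur. The zeros that are not heavy contribute at most $cUJ$ to this sum. So either $R\leq cU$ and we are done, or the heavy zeros contribute at least $RJ/2$. In the second case the Cauchy--Schwarz inequality gives
\begin{align*}
\sum N(\mathfrak p,\xi)^2\geq\frac{R^2J}{cn^{1/2}}.
\end{align*}

Two zeros counted by the same $N(\mathfrak p,\xi)$ have $p$-adic distance at most $1/p$. The sum of $\log^+(1/|\alpha-\beta|_v)$ over the pairs $\alpha\neq\beta$ in $Z$ is the same for all $v$ above $\mathfrak p$, and these $v$ have total weight $1/\kappa$. Therefore
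\begin{align*}
\frac{\log U}\kappa\sum N(\mathfrak p,\xi)(N(\mathfrak p,\xi)-1)\leq\sum_{\alpha\neq\beta}h(\alpha-\beta)\leq(dR)^2(2t+\log2).
\end{align*}
Combining the last two inequalities we get
\begin{align*}
\frac{R^2J}{cn^{1/2}}\leq RJ+\frac{cR^2d^2T}{\log U}.
\end{align*}
Since $J\log U\geq U/8$, the last term is at most half of the left side if $c_1$ is large. So $R\leq cn^{1/2}\leq cU$.
\end{proof}

\section{Special polynomials}\label{special}

Consider a sequence of polynomials $P\in K[X]$ whose degree $n$ tends to infinity. We say that it has \emph{Galois exponent} $\delta$ if, for every $0<\epsilon<\delta$, the number of distinct zeros of degree at most $n^{\delta-\epsilon}$ over $K$ is at most $n^{1-\epsilon/2+o(1)}$. If the multiplicities are bounded, then almost all zeros have degree greater than $n^{\delta-\epsilon}$.

\begin{corollary}\label{exponent}
Suppose that each $P$ satisfies a differential equation with $r$ and $e$ bounded, and that the height of the equation and $\overline h(P)$ are $n^{o(1)}$. Then the sequence has Galois exponent
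\begin{enumerate}
\item $1/4$ if the equations have no movable multiple zeros;
\item $1/2$ if they are linear of order two;
\item $1$ if they are linear with a single exponent;
\item $1/6$, under GRH, if they are linear, or more generally if they satisfy the hypothesis of Theorem \ref{grh} with a fixed $m_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $d=n^{\delta-\epsilon}$ and $t=n^{\epsilon/2}$. At most $n\overline h(P)/t\leq n^{1-\epsilon/2+o(1)}$ zeros have height greater than $t$. In each case the corresponding theorem gives $|Z(P,d,t)|\leq n^{1-\epsilon/2+o(1)}$.
\end{proof}

\begin{corollary}\label{painleve}
For every $\epsilon>0$, the proportion of zeros of the Yablonskii--Vorob'ev polynomial $Q_k$ that have degree at least $k^{1/2-\epsilon}$ over $\Q$ tends to $1$.
\end{corollary}

\begin{proof}
We use the following known facts, for which see \cite{Clarkson} and \cite{Roffelsen}. The polynomial $Q_k$ is monic of degree $n=k(k+1)/2$, with integer coefficients and simple zeros. The function $\sigma=Q_k'/Q_k-X^2/8$ satisfies
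\begin{align*}
\sigma''^2+4\sigma'^3+2\sigma'(X\sigma'-\sigma)=\tfrac14(k+\tfrac12)^2 .
\end{align*}
By Kametaka \cite{Kametaka} the zeros have absolute value $O(k^{2/3})$. So $\overline h(Q_k)$ and $h(A)$ are $O(\log k)$. Here $A^*=W_2^2+4W_1^3$ and $I=4m^2(1-m)$, and we apply Corollary \ref{exponent}(1).
\end{proof}

The two sequences in \cite{Schmidt} also fall under our theorems. For $X^n-1$, Theorem \ref{two} gives $[\Q(\zeta_n):\Q]\gg(n/\log2n)^{1/2}$. Now let $\psi_\ell$ be the division polynomial of odd order $\ell$ of $Y^2=f(X)=4X^3-g_2X-g_3$, and let $w=\psi_\ell'/\psi_\ell$. The abscissa of multiplication by $\ell$ is $u=X-(2fw'+f'w)/(2\ell^2)$, and it satisfies $f(X)u'^2=\ell^2f(u)$. So $A^*=\ell^{-4}f^3(W_2^2+4W_1^3)$, which up to a factor is the same as for $Q_k$.

In the remaining examples we use the inequality $n\overline h(P)\leq h(P)+\log(n+1)$, and we write $\vartheta=X\partial$.

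\begin{corollary}
Let $a,b\in K\setminus\{0,-1,-2,\dots\}$ vary with $n$ in such a way that $h(a)$ and $h(b)$ are $n^{o(1)}$. Then the Jacobi polynomials ${}_2F_1(-n,b;a;X)$ have Galois exponent $1/2$. The Laguerre polynomials ${}_1F_1(-n;a;X)$ and the Ap\'ery polynomials
\begin{align*}
\sum_{k=0}^n\binom nk^2\binom{n+k}k^2X^k
\end{align*}
have Galois exponent $1$.
\end{corollary}

\begin{proof}
The three families are annihilated by
\begin{gather*}
\vartheta(\vartheta+a-1)-X(\vartheta-n)(\vartheta+b),\qquad \vartheta(\vartheta+a-1)-X(\vartheta-n),\\
\vartheta^4-X(\vartheta-n)^2(\vartheta+n+1)^2 .
\end{gather*}
The first operator has order two. The second has a single exponent at $\infty$ and the third has a single exponent at $0$. All three have height $n^{o(1)}$. From the explicit coefficients $h(P)\ll n(h(a)+h(b)+\log2n)$. So Corollary \ref{exponent} applies.
\end{proof}

\begin{corollary}
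Assume GRH. Let $\sum u_kX^k\in K[[X]]$ satisfy a non-zero homogeneous linear differential equation over $K[X]$, and suppose that it is not a polynomial. Then its partial sums $P_n=\sum_{k\leq n}u_kX^k$ with $u_n\neq0$ have Galois exponent $1/6$.
\end{corollary}

\begin{proof}
We may write the operator as $L_0=\sum_{j=0}^JX^jq_j(\vartheta)$ with $q_0\neq0$. The resulting recurrence for the $u_k$ gives $h(P_n)\ll n\log2n$. The polynomial $L_0P_n$ involves only $X^{n+1},\dots,X^{n+J}$. So $P_n$ is annihilated by
\begin{align*}
(\vartheta-n-1)\cdots(\vartheta-n-J)L_0,
\end{align*}
which has bounded order and degree, and height $O(\log2n)$. We conclude by Corollary \ref{exponent}(4).
\end{proof}

\end{document}
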